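\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

\title{Tails of Arbitrary Perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the stationary solution of the random difference equation $R_{n+1}=A_{n+1}R_n+B_{n+1}$ with i.i.d.\ real coefficients. The tail of $R$ is known in several separate regimes, each under its own hypotheses. We prove one formula which determines $\PP[|R|>x]$, for every law of $(A,B)$ and every $x>0$, up to universal constants in the probability and in the argument. Nothing is assumed about moments, regularity, signs or dependence. The formula involves only the random walk $\log|A_1\cdots A_n|$ and a function computed from a single step of the recursion. It yields a closed expression for all $L^p$ norms of $R$, $p\geq1$, again up to universal constants. We also show that the tail of $|R|$ is slowly varying if and only if the same holds for the largest term of the perpetuity, and that the two tails are then equivalent.
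\end{abstract}

\maketitle

\section{Introduction}

Let $\{(A_n,B_n)\}_{n\geq1}$ be independent copies of a random vector $(A,B)$ in $\RR^2$. Put $\Psi(t)=At+B$ and $\Psi_n(t)=A_nt+B_n$. These maps generate the Markov chain
\begin{equation}\label{chain}
R_{n+1}=\Psi_{n+1}(R_n),\qquad n\geq0.
\end{equation}
Write $\Pi_n=A_1\cdots A_n$ and $Q_n=\sum_{k=1}^n\Pi_{k-1}B_k$, with $\Pi_0=1$ and $Q_0=0$. Unless the maps have a common fixed point, the chain has a stationary distribution exactly when
\begin{equation}\label{conv}
\Pi_n\to0\quad\mbox{and}\quad Q_n\mbox{ converges to a finite limit }R\quad\mbox{a.s.},
\end{equation}
see Vervaat \cite{Ver} and Goldie and Maller \cite{GM}. The limit is called a perpetuity. Its law is the unique solution of
\[
R\stackrel{d}{=}AR+B,\qquad R\mbox{ independent of }(A,B).
\]

The central question about $R$ is the size of its tail, and it has been answered one regime at a time. Kesten \cite{Kes} and Goldie \cite{Gol} found a power tail under the Cram\'er condition $\EE[|A|^\alpha]=1$, $\EE[|B|^\alpha]<\infty$. Grincevi\v{c}ius \cite{Gri} and Grey \cite{Gre} showed that a regularly varying tail of $B$ is inherited by $R$ when $A$ is small. Boundary cases were treated by Kevei \cite{Kev}, Damek and Ko{\l}odziejek \cite{DK}, and Damek and Dyszewski \cite{DD}.

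If $|A|\leq1$ and $B$ is light-tailed, then the tail of $R$ is thin. This case was opened by Goldie and Gr\"ubel \cite{GG} and continued in \cite{HW,Hit10,Kol,BDIM,II}. Here the dependence between $A$ and $B$ can change even the logarithmic order of the tail.

At the opposite end, Dyszewski \cite{Dys} considered slowly varying input. He assumed that $\log(A\vee B)$ has a subexponential integrated tail and that its positive part has a moment of order greater than one. He then found the tail of $R$ by comparing the series with its largest term. Korshunov \cite{Kor} reduced the moment condition to a first moment when $B>0$.

Each of these results needs regularity, boundedness or moment conditions. For general input it is known that $R$ and its largest term have the same finite moments of power and logarithmic type \cite{AI,AIR}. Two-sided $L^p$ bounds, with constants depending on $p$ and on the law, are given in \cite{DLNT}. For sums of independent random variables much more is available. Lata{\l}a \cite{Lat} determined all their moments, and Hitczenko and Montgomery-Smith \cite{HMS} their tails, up to universal constants. To our knowledge there has been no such theorem for perpetuities.

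\bigskip
This paper provides one. From a single step $\Psi$ we compute a number $\kappa$ and a function $H$, and we set
\[
T(x)=\EE\Big[1\wedge\kappa\sum_{n\geq0}H\big(x/|\Pi_n|\big)\Big].
\]
We prove that there is a numerical constant $C$ such that, for all nonnegative $(A,B)$ and all $x>0$,
\[
C^{-1}T(Cx)\leq\PP[R>x]\leq C\,T(x/C).
\]
For coefficients of arbitrary sign the same holds for $|R|$ after an explicit centring. The formula covers the regimes listed above and all laws outside them. Since $C$ does not depend on the law, it also holds uniformly as the input moves from one regime to another or approaches criticality.

The price is the loss of exact constants. Where one of the classical asymptotic theorems applies, it is sharper than ours as $x\to\infty$. For slowly varying tails, however, we do obtain an exact equivalence, without subexponentiality and without any logarithmic moment. For signed input our results concern $|R|$, and not the two one-sided tails separately.

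\bigskip
Section 2 collects estimates for random walks. Section 3 contains the statements, examples and the idea of the argument. The proofs are in Section 4.

\section{Random Walk Estimates}

Throughout, $\PP[|A|=1]<1$. The letters $c,C$ denote positive universal constants, which may change from line to line. We put $x/0=\infty$, and every function on $(0,\infty)$ is given the value $0$ at $\infty$.

We begin with a standard comparison from the theory of tangent sequences, cf.\ \cite{Hit88}.

\begin{lem}\label{compare}
Let $u_n\geq0$ and $v_n\in[0,1]$ be adapted to a filtration $\{\mathcal F_n\}$, and let $\EE[u_n|\mathcal F_{n-1}]\leq a\,\EE[v_n|\mathcal F_{n-1}]$ for all $n$. Then
\[
\EE\Big[1\wedge\sum_nu_n\Big]\leq(1+2a)\,\EE\Big[1\wedge\sum_nv_n\Big].
\]
If the $v_n$ are indicators, then $1+2a$ can be replaced by $1+a$.
\end{lem}

\begin{proof}
Let $\sigma$ be the first time the partial sums of $\{v_n\}$ reach $1$. The left side is at most
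\[
\PP[\sigma<\infty]+\EE\sum_{n\leq\sigma}u_n\leq\PP[\sigma<\infty]+a\,\EE\sum_{n\leq\sigma}v_n.
\]
Finally $\sum_{n\leq\sigma}v_n\leq2(1\wedge\sum_nv_n)$, and for indicators the factor $2$ is not needed.
\end{proof}

Let $\xi=\log|A|$ and $S_n=\log|\Pi_n|$. Both may equal $-\infty$. Let $\bar\xi=\max(-1,\min(\xi,1))$ and
\begin{equation}\label{kappa}
\kappa=\EE[\bar\xi^2]+\big|\EE[\bar\xi]\big|\in(0,2].
\end{equation}
As in Pruitt \cite{Pru}, $1/\kappa$ is the time the walk needs to move by one unit.

Let $\chi_+$ be the strict ascending ladder height of $\{S_n\}$, and let $\chi_-$ be the absolute value of the weak descending one. We set them equal to $\infty$ if the ladder epoch does not occur while the walk is finite. Let $U_\pm$ be their renewal measures on $[0,\infty)$. The duality lemma and the Wiener--Hopf factorisation \cite[XII.2, XVIII.3]{Fel} state that
\begin{gather}
U_-(\cdot)=\sum_{n\geq0}\PP[S_1\leq0,\dots,S_n\leq0,\ -S_n\in\cdot\,],\label{dual}\\
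1-\varphi(t)=\big(1-\EE[e^{it\chi_+};\chi_+<\infty]\big)\big(1-\EE[e^{-it\chi_-};\chi_-<\infty]\big),\label{WH}
\end{gather}
where $\varphi(t)=\EE[e^{it\xi};A\neq0]$. An atom of $A$ at $0$ acts here as geometric killing.

\begin{lem}\label{green}
For $j\geq1$,
\[
\sum_{n\geq0}\PP\Big[\max_{k\leq n}S_k\leq j,\ S_n\geq-j\Big]\leq\frac{Cj^2}{\kappa}.
\]
\end{lem}

\begin{proof}
Put $e_\pm=\EE[1\wedge\chi_\pm]$ and $m=\sup_{0<t\leq1}|1-\varphi(t)|$. By \eqref{WH}, $m\leq4e_+e_-$. Integrating $1-\operatorname{Re}\varphi$ over $[0,1]$ and using $1-(\sin y)/y\geq(1\wedge y^2)/7$ gives $\EE[\bar\xi^2]\leq7m$. Next, $|\ind_{\{A\neq0\}}\sin\xi-\bar\xi|\leq2\bar\xi^2$, so
\[
|\EE[\bar\xi]|\leq|\operatorname{Im}\varphi(1)|+14m\leq15m.
\]
Hence $\kappa\leq88e_+e_-$. Wald's identity gives $U_\pm[0,j]\,\EE[\chi_\pm\wedge j]\leq2j$, so $U_\pm[0,j]\leq2j/e_\pm$.

Now split each path at the first time it attains its maximum. By \eqref{dual} the sum in the lemma is at most $U_+[0,j]\,U_-[0,2j]\leq8j^2/(e_+e_-)$.
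\end{proof}

\begin{cor}\label{exit}
Let $\tau_j=\inf\{n\geq1:|S_n|\geq j\}$ and $\tau=\tau_1$. For $j\geq1$ and $t\geq0$,
\[
\PP[\tau_j>t]\leq2e^{-c\kappa t/j^2},\qquad\PP[\tau\leq t]\leq5\kappa t.
\]
In particular $\EE[\tau]\leq C/\kappa$, $\EE[e^{c\kappa\tau}]\leq C$ and $\EE[1\wedge\kappa\tau]\geq c$.
\end{cor}

\begin{proof}
By Lemma \ref{green}, the mean exit time from $(-j,j)$ is at most $Cj^2/\kappa$ from every starting point. Markov's inequality and the Markov property give the first bound.

For the second we may assume that $t$ is an integer and $\kappa t\leq1/2$. One of the first $t$ steps has modulus at least $1$ with probability at most $\kappa t$. The walk with steps $\bar\xi$ leaves $(-1,1)$ by time $t$ with probability at most $4\kappa t$, by Kolmogorov's inequality.
\end{proof}

Put $Y=\sup_{n\geq0}|\Pi_n|$ and $q=\PP[Y=1]$. If $\Pi_n\to0$ a.s., then $q>0$ and $\log Y$ has law $qU_+$. For $g\geq0$ define
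\[
\Gamma_g(r)=\int_{[0,\infty)}g(re^v)\,U_-(\ud v).
\]

\begin{lem}\label{ladder}
If $\Pi_n\to0$ a.s.\ and $g\geq0$ is bounded and nonincreasing, then
\[
\frac{q^3}{16}\,\EE[1\wedge\Gamma_g(x/Y)]\leq\EE\Big[1\wedge\sum_{n\geq0}g(x/|\Pi_n|)\Big]\leq\frac1q\,\EE[1\wedge\Gamma_g(x/Y)].
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume that $g$ vanishes near infinity, so that $\Gamma_g$ is finite. Let $\tau_+$ be the first strict ascending ladder epoch and $\Sigma=\sum_{0\leq n<\tau_+}g(r/|\Pi_n|)$. By \eqref{dual}, $\EE[\Sigma]=\Gamma_g(r)$. Splitting the whole series at the ladder epochs gives the upper bound.

Restart the walk at a time $n<\tau_+$ and split it in the same way. Since $\Gamma_g$ is nonincreasing, the part of $\Sigma$ from time $n$ on has conditional mean at most $\Gamma_g(r)/q$. Therefore $\EE[\Sigma^2]\leq2\Gamma_g(r)^2/q$. From any such time, $\tau_+=\infty$ has conditional probability at least $q$, so $\EE[\Sigma;\tau_+=\infty]\geq q\Gamma_g(r)$. The Paley--Zygmund inequality yields
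\[
\EE[1\wedge\Sigma;\tau_+=\infty]\geq\frac{q^4}{16}\,(1\wedge\Gamma_g(r)).
\]
Sum this over the disjoint events that the $k$-th ladder epoch is the last one, $k\geq0$.
\end{proof}

\section{Main Result}

We first state the theorems, then evaluate them in examples and explain the method.

\subsection{Statement}

For a compact interval $J$, possibly a single point, let
\[
D_J^+=\max\Psi(J)-\max J,\qquad D_J^-=\min J-\min\Psi(J).
\]
These are the signed amounts by which $\Psi(J)$ sticks out of $J$ on the two sides.

\begin{df}
A number $\theta\geq0$ is \emph{admissible at scale} $r>0$ if there is a compact interval $J\subseteq[-r,r]$ such that, for both signs,
\begin{equation}\label{adm}
\EE\big[e^{\theta D_J^\pm};\ |A|\leq8,\ |B|\leq r\big]\leq1+\kappa.
\end{equation}
Let $\theta(r)\in[0,\infty]$ be the supremum of the admissible numbers, and put
\begin{equation}\label{H}
H(r)=1\wedge\Big(\kappa^{-1}\PP[|B|>r]+e^{-2r\theta(r)}\Big).
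\end{equation}
\end{df}

By Jensen's inequality the admissible numbers form an interval. One may think of $\theta(r)$ as a local Cram\'er exponent of the chain. The first term in \eqref{H} accounts for reaching level $r$ in one jump, and the second for reaching it by many smaller steps. For a Borel function $g$ with values in $[0,1]$ let
\[
T_g(x)=\EE\Big[1\wedge\kappa\sum_{n\geq0}g\big(x/|\Pi_n|\big)\Big],\qquad T=T_H.
\]
For $a\in\RR$ let $H^a$ and $T^a$ be the same functions for the recentred input $(A,\,B+(A-1)a)$. Under \eqref{conv} its perpetuity is $R-a$. Finally put
\[
R^*=\sup_{n\geq0}|Q_n|,\qquad M=\sup_{n\geq1}|\Pi_{n-1}B_n|.
\]
If $A,B\geq0$, then $R^*=R$.

We write $f(x)\approx g(x)$ if there is a \emph{universal} constant $C$ such that
\[
C^{-1}f(Cx)\leq g(x)\leq Cf(x/C)\qquad\mbox{for all }x>0.
\]
This relation is symmetric.

\begin{thm}\label{main}
For every law of $(A,B)$ with $\PP[|A|=1]<1$,
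\begin{equation}\label{main1}
\PP[R^*>x]\approx T(x).
\end{equation}
If \eqref{conv} holds, then also
\begin{equation}\label{main2}
\PP[|R|>x]\approx\inf_{|a|\leq x}T^a(x).
\end{equation}
\end{thm}

For moments the random walk drops out, and only one-step quantities remain.

\begin{thm}\label{moments}
Let $p\geq1$ and $\EE[|A|^p]<1$. Put
\[
m_p(a)=\left(\frac{\kappa}{1-\EE[|A|^p]}\int_0^\infty pr^{p-1}H^a(r)\,\ud r\right)^{1/p}.
\]
With a constant $C$ depending neither on $p$ nor on the law of $(A,B)$,
\[
C^{-1}m_p(0)\leq\|R^*\|_p\leq Cm_p(0).
\]
If \eqref{conv} holds, then the same bounds hold for $\|R\|_p$ with $\inf_{a}(|a|+m_p(a))$ in place of $m_p(0)$.
\end{thm}

For a fixed law the answer can be simplified. Below, $f\asymp g$ means that the ratio stays between two positive constants, which may depend on the law, as $x\to\infty$. As usual, $f\sim g$ means that the ratio tends to $1$. Put
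\[
\Gamma(r)=\int_{[0,\infty)}\PP[|B|>re^v]\,U_-(\ud v).
\]

\begin{thm}\label{fixed}
Assume \eqref{conv} and that $R$ is not a.s.\ constant.
\begin{itemize}
\item[(a)] If $\PP[|A|>1]>0$, then
\[
\PP[|R|>x]\asymp\PP[M>x]\asymp\EE[1\wedge\Gamma(x/Y)].
\]
\item[(b)] If $|A|\leq1$ a.s., then
\[
\PP[R^*>x]\approx1\wedge\kappa\sum_{n\geq0}\EE\big[H(x/|\Pi_n|)\big].
\]
\item[(c)] Let $A\neq0$ a.s. Then $\PP[|R|>x]$ is slowly varying if and only if $\PP[M>x]$ is, and in that case $\PP[|R|>x]\sim\PP[M>x]$.
\end{itemize}
\end{thm}

\begin{rem}
In (a) the order of the tail depends only on the marginal laws of $|A|$ and $|B|$. An example in \cite[Section 3.2]{Dys} gives two inputs with the same marginals whose perpetuities have slowly varying tails with asymptotic ratio $2$. No larger ratio is possible in the setting of (c). Indeed, realise the two inputs as $(A,B)$ and $(A,B')$ with a common $A$. Lemma \ref{compare} gives $\PP[M>x]\leq2\,\PP[M'>x]$ for their largest terms.
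\end{rem}

\begin{rem}
Consider i.i.d.\ Lipschitz maps $\Phi_n$ of a complete separable metric space with base point $o$. Let $A_n=\mathrm{Lip}(\Phi_n)$ and $B_n=d(\Phi_n(o),o)$. Then $d(\Phi_1\circ\dots\circ\Phi_n(o),o)\leq Q_n$. Under \eqref{conv} the stationary law therefore gives mass at most $CT(x/C)$ to $\{d(\cdot,o)>x\}$. By Theorem \ref{main} this is, up to the constants, the best bound in terms of the law of $(A,B)$.
\end{rem}

\subsection{Examples}

In the first two examples we keep the assumptions of Theorem \ref{fixed}.

\begin{ex}
Let $-\infty<\EE[\log|A|]<0$. Then $U_-[0,t)$ is of order $1+t$, so $\Gamma(r)$ is of order $\PP[|B|>r]+\EE[\log^+(|B|/r)]$. Suppose also that $\EE[|A|^\alpha]=1$ and $\EE[|A|^\alpha\log^+|A|]<\infty$ for some $\alpha>0$. Cram\'er's estimate gives $\PP[Y>y]\asymp y^{-\alpha}$, and (a) becomes
\[
\PP[|R|>x]\asymp x^{-\alpha}\,\EE\big[(|B|\wedge x)^\alpha\big]+\EE\big[\log^+(|B|/x)\big].
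\]
Here $B$ is arbitrary. As $B$ gets heavier, this expression passes through the orders found in \cite{Kes,Gol}, in \cite{DK}, in \cite{Gri,Gre} and in \cite{Dys}.
\end{ex}

\begin{ex}
Let $0<|A|\leq1$ and let $\PP[|B|>x]$ be slowly varying. By \eqref{dual}, $\Gamma(x)=\sum_{n\geq1}\PP[|\Pi_{n-1}B_n|>x]$. This tends to $0$ by Lemmas \ref{compare} and \ref{ladder}, and it inherits slow variation from $B$. Bonferroni's inequality gives $\Gamma(x)-\Gamma(x)^2\leq\PP[M>x]\leq\Gamma(x)$. Hence, by (c),
\[
\PP[|R|>x]\sim\sum_{n\geq1}\PP[|\Pi_{n-1}B_n|>x].
\]
No subexponentiality is needed, and both $\log|A|$ and $\log^+|B|$ may have infinite mean.
\end{ex}

\begin{ex}
Let $|A|\leq1$ and $|B|\leq1$, with any dependence. For $r\geq1$ the function $\theta(r)$ is nondecreasing, so $H(e^jr)\leq H(r)^{e^j}$ for $j\geq0$. Lemma \ref{green} and Corollary \ref{exit} then give
\[
cH(ex)\leq T(x)\leq CH(x),\qquad H(x)=e^{-2x\theta(x)},\qquad x\geq1.
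\]
For $A$ uniform on $[0,1]$ and $B=1$, condition \eqref{adm} for the best interval reads $e^\theta(1-e^{-\theta r})\leq(1+\kappa)\theta r$. Thus $\theta(r)\sim\log r$, and $-\log\PP[R>x]$ has the order $x\log x$ known from \cite{GG}.
\end{ex}

\begin{ex}
Let $A=1-\eps$ with $0<\eps\leq1/2$, and let $B=\pm\sqrt\eps$ with equal probabilities. Uniformly in $\eps$ and in $\sqrt\eps\leq r\leq1/(2\sqrt\eps)$, the exponent $\theta(r)$ is of order $1+r$. So $H$ has the Gaussian decay that one expects as $\eps\to0$. Since $M=\sqrt\eps$, the largest term alone cannot give a bound with universal constants.
\end{ex}

\subsection{Idea of the proof}

As in \cite{Dys}, we want to replace a sum by a maximum. We first cut time into blocks over which $|\Pi_n|$ changes by a factor $e$. The blocks form a new perpetuity whose multiplier avoids $(1/e,e)$.

For such a perpetuity the sum and the largest term are always comparable. An inequality of Hoffmann-J{\o}rgensen type \cite{HJ} shows this at levels where the tail decays slowly. Where it decays quickly we use a deletion argument. If many terms contribute to the sum, then removing a few steps between them makes the sum much larger. The two inequalities point in opposite directions, and together they need no regularity.

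It remains to estimate one block. An interval satisfying \eqref{adm} gives an exponential supermartingale, and hence the upper bound. Conversely, suppose the chain rarely leaves a neighbourhood of the origin. Its occupation measure is then almost stationary, and two tangent lines to a suitable logarithmic Laplace transform give the endpoints of an interval satisfying \eqref{adm}.

\section{Proof}

We start with the comparison of the sum and the maximum.

\begin{prop}\label{summax}
There is a universal $K$ with the following property. If $A,B\geq0$ and $A\notin(1/e,e)$ a.s., then $R=\sum_{n\geq1}\Pi_{n-1}B_n\in[0,\infty]$ satisfies
\[
\PP[R>Kx]\leq2\,\PP[M>x]\qquad\mbox{for all }x>0.
\]
\end{prop}

\begin{proof}
Here $\kappa\geq1$. Put $X_n=\Pi_{n-1}B_n$ and $F(x)=\PP[R>x]$.

\step{Step 1: A truncated mean.} We claim that, with a universal $C_1$,
\begin{equation}\label{trunc}
\EE[R;M\leq x]\leq C_1x.
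\end{equation}
After scaling $B$ we may take $x=1$. Let $\zeta=\inf\{n:X_n>1\}$. For an integer $j\geq1$ let $\mathcal N_j$ be the number of $n\leq\zeta$ with $X_n\in(e^{-j},1]$. Since $B_{n+1}$ is independent of the past,
\[
\EE[\mathcal N_j]=\int_{(0,\infty)}\EE\big[\#\{0\leq n<\zeta:\ S_n+\log b\in(-j,0]\}\big]\,\PP[B\in\ud b].
\]
Fix $b$. Divide the visits of $S_n+\log b$ to $(-j,0]$ into runs, two runs being separated by a visit to $(0,\infty)$. Each run starts at a stopping time. By Lemma \ref{green} its conditional mean size is at most $Cj^2$. At most $1+\#\{n<\zeta:\Pi_nb>1\}$ runs start before $\zeta$. Integrating over $b$ gives
\[
\EE[\mathcal N_j]\leq Cj^2\Big(1+\sum_{n\geq0}\PP[n<\zeta,\ X_{n+1}>1]\Big)\leq2Cj^2.
\]
On $\{M\leq1\}$ we have $R\leq\sum_{j\geq1}e^{1-j}\mathcal N_j$, and \eqref{trunc} follows.

\step{Step 2: Stopping.} Let $k\geq1$ be an integer and let $\sigma$ be the first $n$ with $Q_n>3kx$. On $\{R>6kx,\ M\leq x\}$ the terms after $\sigma$ are at most $x$, and their sum exceeds $kx$. They are $\Pi_\sigma$ times the terms of an independent copy of the series. Applying \eqref{trunc} at level $x/\Pi_\sigma$ and Markov's inequality, we get
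\begin{equation}\label{stop}
F(6kx)\leq\PP[M>x]+\frac{C_1}{k}F(3kx).
\end{equation}

\step{Step 3: Deleting steps.} Let $j$ be a large integer and $k=\lfloor e^j/6\rfloor$. We show that
\begin{equation}\label{delete}
F(3kx)\leq\PP[M>x]+3F(6kx).
\end{equation}
Put $\rho_0=0$ and, for $i\geq1$,
\[
\sigma_i=\inf\{n>\rho_{i-1}:Q_n-Q_{\rho_{i-1}}>x\},\qquad\rho_i=\sigma_i+1.
\]
If $M\leq x$ and $\sigma_i<\infty$, then $Q_{\rho_i}-Q_{\rho_{i-1}}\leq3x$. Hence $\{R>3kx,\ M\leq x\}\subseteq\{\sigma_k<\infty\}$.

Take two independent copies $\{(A_n',B_n')\}$ and $\{(A_n'',B_n'')\}$ of the input. We build the sequence $\{(A_n,B_n)\}$ from them. At the times $\rho_1,\rho_2,\dots$ we read the next unused pair of the second copy, and at all other times the next unused pair of the first. Which copy is read at time $n$ is known at time $n-1$, so the resulting sequence is i.i.d.\ with the correct law. For $\rho_{i-1}<n\leq\sigma_i$ we have $X_n=\Pi''_{i-1}X'_{n-i+1}$. Thus $\sigma_k<\infty$ implies $R'>x/\Pi_i''$ for all $0\leq i<k$. By independence,
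\begin{equation}\label{del2}
\PP[\sigma_k<\infty]\leq F(e^jx)+F(x)\,\PP\Big[\min_{i<k}S_i>-j\Big].
\end{equation}

Let $p_j=\PP[S_n\geq j\mbox{ for some }n]$. The strong Markov property gives $p_jF(x)\leq F(e^jx)$. The last probability in \eqref{del2} is at most $p_j+\PP[\tau_j\geq k]$. So \eqref{delete} will follow once we know that $\PP[\tau_j\geq k]\leq p_j$.

Put $w=\PP[A\geq e]$, so that $p_j\geq w^j$. If $w>(2j)^{-2}$, then Corollary \ref{exit} gives $\PP[\tau_j\geq k]\leq(2j)^{-2j}\leq w^j$ for all $j$ above a universal bound. Now let $w\leq(2j)^{-2}$. While the walk stays in $(-j,j)$, every $2j$ consecutive steps contain an upward one. So, as soon as $k>4j^2$,
\[
\PP[\tau_j\geq k]\leq(2jw)^{2j}\leq w^j.
\]

\step{Step 4: Conclusion.} Fix $j$ so large that Step 3 applies and $k\geq7C_1$. Inserting \eqref{delete} into \eqref{stop} gives $F(6kx)\leq\frac87\PP[M>x]+\frac37F(6kx)$. This is the claim with $K=6k$.
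\end{proof}

From now on $(A,B)$ is arbitrary with $\PP[|A|=1]<1$. Let $G$ be independent of the input, with $\PP[G\geq n]=(1+\kappa)^{-n}$ for $n\geq0$. We measure the partial sums over a time of order $1/\kappa$ in two ways:
\[
\hat g(r)=\PP\Big[\max_{n\leq\tau}|Q_n|>r\Big],\qquad\tilde g(r)=\PP\Big[\max_{n\leq G+1}|Q_n|>r\Big].
\]
The next two lemmas place $H$ between these functions.

\begin{lem}\label{upper}
For all $r>0$ we have $\hat g(Cr)\leq CH(r)$.
\end{lem}

\begin{proof}
Let $\theta$ and $J$ satisfy \eqref{adm}. Put $I_n=\ind_{\{|A_n|\leq8,\,|B_n|\leq r\}}$ and $z_n=\max\Psi_1\circ\dots\circ\Psi_n(J)$, with $z_0=\max J$. The increment $z_n-z_{n-1}$ is $|\Pi_{n-1}|$ times the variable $D_J^\pm$ of the $n$-th step, the sign being that of $\Pi_{n-1}$. By Jensen's inequality, replacing $\theta$ by $u\theta$ with $0<u\leq1$ makes the expectation in \eqref{adm} at most $e^{u\kappa}$.

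By Corollary \ref{exit} there is a universal $\delta\in(0,1/e)$ with $\EE[e^{e\delta\kappa\tau}]\leq C$. Since $|\Pi_{n-1}|\in(1/e,e)$ for $n\leq\tau$, the process
\[
W_n=I_1\cdots I_n\exp\big(\delta\theta(z_n-z_0)-e\delta\kappa n\big),
\]
stopped at $\tau$, is a nonnegative supermartingale.

Let $\ell=4+4/\delta$ and $\sigma=\inf\{n:Q_n>\ell r\}$. Let $\mathcal E$ be the event that $\sigma<\tau$ and $|B_n|\leq r$ for all $n\leq\tau$. For $n<\tau$ we have $|A_n|<e^2<8$ and $z_n-z_0\geq Q_n-4r$. Hence $W_\sigma\geq\exp(4\theta r-e\delta\kappa\tau)$ on $\mathcal E$. By the Cauchy--Schwarz inequality,
\[
\PP[\mathcal E]\leq e^{-2\theta r}\,\EE\big[W_{\sigma\wedge\tau}^{1/2}\,e^{e\delta\kappa\tau/2}\big]\leq Ce^{-2\theta r}.
\]
The same argument applies to $(A,-B)$ and $-J$. Moreover
\[
\PP[|B_n|>r\mbox{ for some }n\leq\tau]\leq\EE[\tau]\,\PP[|B|>r]\leq C\kappa^{-1}\PP[|B|>r].
\]
Outside these three events $\max_{n\leq\tau}|Q_n|\leq(\ell+e)r$. Let $\theta\uparrow\theta(r)$.
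\end{proof}

\begin{lem}\label{lower}
For all $r>0$ we have $H(r)\leq C\tilde g(r/C)$.
\end{lem}

\begin{proof}
Let $r_0\geq81$ be a universal constant, to be fixed in Step 6. The statement is invariant under scaling of $B$. It therefore suffices to prove $H(r_0)\leq C\gamma$, where $\gamma=\tilde g(1/6)$.

\step{Step 1: One large step.} Put $b=\PP[|B|>1]$, $\zeta=\inf\{n:|B_n|>1\}$ and $N=\zeta\wedge\tau\wedge(G+1)$. By Corollary \ref{exit}, $\PP[N\leq t]\leq(b+6\kappa)t$, so $\EE[N]\geq1/(2b+12\kappa)$. On $\{\zeta=N\}$ we have $|Q_\zeta-Q_{\zeta-1}|>1/e>1/3$. Thus
\begin{equation}\label{jump}
\gamma\geq\PP[\zeta=N]=b\,\EE[N]\geq\tfrac1{14}(1\wedge b/\kappa).
\end{equation}
This handles the first term in $H(r_0)$.

\step{Step 2: The forward chain.} Start \eqref{chain} at $R_0=0$. Let
\[
\sigma=\inf\{n:|R_n|>1\},\qquad\beta=\PP[\sigma\leq G]=\EE\big[(1+\kappa)^{-\sigma}\big].
\]
We claim that $\beta\leq44\gamma$, and for this we may assume $\gamma<1/44$. With $n=\lfloor1/(10\kappa)\rfloor$,
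\[
\PP[|\Pi_G|>1/e]\geq\PP[G\leq n]\,\PP[\tau>n]\geq\tfrac1{11}\cdot\tfrac12.
\]
So the event $\{|\Pi_G|>1/e,\ |Q_G|\leq1/6\}$ has probability at least $1/44$. By time reversal $(\Pi_G,R_G)$ has the law of $(\Pi_G,Q_G)$. Given $\sigma\leq G$ and the past, $R_G=\Pi'R_\sigma+Q'$, where $(\Pi',Q')$ has this same law. Since $1/e-1/6>1/6$, we get $\gamma\geq\PP[|R_G|>1/6]\geq\beta/44$.

\medskip
Fix any $s\geq10^5$ such that $44\gamma\leq e^{-s}$. We will show that $s/(2r_0)$ is admissible at scale $r_0$. This gives $e^{-2r_0\theta(r_0)}\leq44\gamma$ and finishes the proof. If there is no such $s$, then $\gamma\geq c$ and there is nothing to prove.

\step{Step 3: An almost stationary law.} Let $\nu$ be the law of $R_G$ given $G<\sigma$. It is supported in $[-1,1]$. Put
\[
L(\phi)=\log\int e^{\phi t}\,\nu(\ud t),\qquad I=\ind_{\{|A|\leq8,\,|B|\leq1\}},
\]
and define $I_n$ in the same way. Then
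\[
(1-\beta)\,\EE\big[Ie^{\phi B+L(\phi A)}\big]=\EE\big[I_{G+1}e^{\phi R_{G+1}};\ G<\sigma\big].
\]
Since $\PP[G=n-1]=(1+\kappa)\PP[G=n]$ for $n\geq1$, the event $\{G+1<\sigma\}$ contributes at most $(1+\kappa)(1-\beta)e^{L(\phi)}$. The event $\{G+1=\sigma\}$ has probability $\kappa\beta$, and $|R_\sigma|\leq9$ if $I_\sigma=1$. As $L(\phi)\geq-|\phi|$ and $\beta\leq e^{-s}$, we obtain
\begin{equation}\label{super}
\EE\big[Ie^{\phi B+L(\phi A)-L(\phi)}\big]\leq1+3\kappa\qquad\mbox{for }|\phi|\leq s/10.
\end{equation}

\step{Step 4: The multiplier.} The function $\iota(\phi)=\phi L'(\phi)-L(\phi)$ is nondecreasing in $|\phi|$ on each half-line, and $0\leq\iota(\phi)\leq2|\phi|$. Put
\[
\vartheta=10^{-5}s\geq1,\qquad\lambda=\max\{1,\iota(\vartheta),\iota(-\vartheta)\}\leq2\vartheta.
\]
We claim that, with a universal $C_2\geq3$,
\begin{equation}\label{mult}
\EE\big[Ie^{\lambda(A^2-1)}\big]\leq1+C_2\kappa.
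\end{equation}
If $\lambda=1$, this follows from $Ie^{A^2-1}\leq1+2\bar\xi+C\bar\xi^2$. So let $\lambda>1$, and suppose that the left side exceeds $1+\kappa$. We will contradict $\beta\leq e^{-s}$.

First we show that products can grow. Consider the process $(1+\kappa)^{-n}I_1\cdots I_n\exp(4\lambda\Pi_n^2)$, stopped when $|\Pi_n|$ leaves $[1/2,2]$. By Jensen's inequality with exponent $4\Pi_n^2\geq1$, it is a submartingale. It is bounded by $e^{1024\lambda}$ and tends to $0$ if it is never stopped. Optional stopping gives
\[
e^{4\lambda}\leq e^\lambda+e^{1024\lambda}\,\PP\Big[\max_{n\leq G}|\Pi_n|>2\Big].
\]
By the strong Markov property and the lack of memory of $G$,
\begin{equation}\label{grow}
\PP\Big[\max_{n\leq G}|\Pi_n|>2^j\Big]\geq e^{-1024j\lambda},\qquad j=1,2,\dots
\end{equation}

Next we show that $\nu$ is spread out. Let $X,X'$ be independent with law $\nu$. Convexity gives
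\[
\iota(\pm\vartheta)\leq L(\pm2\vartheta)-2L(\pm\vartheta)\leq L(2\vartheta)+L(-2\vartheta).
\]
Hence $\EE[e^{2\vartheta(X-X')}]\geq e^\lambda$. Since $X-X'\leq2$,
\[
\PP\big[X-X'>\lambda/(4\vartheta)\big]\geq(e^\lambda-e^{\lambda/2})e^{-4\vartheta}\geq e^{-4\vartheta}.
\]

Take $j=\lceil\log_2(8\vartheta/\lambda)\rceil$, so that $j\lambda\leq8\vartheta$. Run the chain from $X$ and from $X'$ with the same fresh maps, for an independent time $G'$ distributed as $G$. By \eqref{grow}, with probability at least $e^{-8196\vartheta}$ the two trajectories become more than $2$ apart. One of them then leaves $[-1,1]$. By symmetry and the definition of $\nu$,
\[
\PP[\sigma\leq G+G']\geq\tfrac12(1-\beta)e^{-8196\vartheta}\geq\tfrac14e^{-s/10}.
\]
On the other hand $\PP[G+G'\geq n]\leq2(1+\kappa)^{-n/2}$. So the same probability is at most $2\sqrt\beta\leq2e^{-s/2}$. This contradiction proves \eqref{mult}.

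\step{Step 5: The interval.} Consider the smooth convex function
\[
\Lambda(\phi)=\tfrac14L(4\phi)+8\lambda\phi^2/\vartheta^2.
\]
Apply H\"older's inequality to \eqref{super} and \eqref{mult}, with weights $1/4$ and $8\phi^2/\vartheta^2\leq1/2$. It gives
\begin{equation}\label{super2}
\EE\big[Ie^{\phi B+\Lambda(\phi A)-\Lambda(\phi)}\big]\leq1+C_2\kappa\qquad\mbox{for }0<|\phi|\leq\vartheta/4.
\end{equation}
The quantity
\[
\phi\Lambda'(\phi)-\Lambda(\phi)=\tfrac14\iota(4\phi)+8\lambda\phi^2/\vartheta^2
\]
is at most $3\lambda/8$ at $\phi=\pm\vartheta/8$, and at least $\lambda/2$ at $\phi=\pm\vartheta/4$. So there are $\theta_+,\theta_-\in[\vartheta/8,\vartheta/4]$ such that it equals $\lambda/2$ both at $\theta_+$ and at $-\theta_-$. Define
\[
J=[\Lambda'(-\theta_-),\ \Lambda'(\theta_+)].
\]
Both endpoints have modulus at most $1+4\lambda/\vartheta\leq9$. The tangent lines to $\Lambda$ at these two points have the same intercept $-\lambda/2$. Therefore
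\[
\Lambda(\psi)\geq\max_{t\in J}\psi t-\lambda/2\qquad\mbox{for all }\psi\in\RR,
\]
with equality at $\theta_+$ and $-\theta_-$. Using this in \eqref{super2} with $\phi=\theta_+$ and $\phi=-\theta_-$, we get $\EE[Ie^{\theta_\pm D_J^\pm}]\leq1+C_2\kappa$. By Jensen's inequality,
\begin{equation}\label{half}
\EE\big[Ie^{\theta D_J^\pm}\big]\leq1+\kappa/2\qquad\mbox{for }0<\theta\leq\vartheta/(16C_2).
\end{equation}

\step{Step 6: Enlarging the truncation.} Take $r_0=8\cdot10^5C_2$. Then \eqref{half} holds for $\theta=s/(2r_0)$. If $|A|\leq8$ and $|B|\leq r_0$, then $D_J^\pm\leq r_0+81\leq2r_0$. By \eqref{jump}, $b\leq14\kappa\gamma\leq\kappa e^{-s}/2$. So the event $\{1<|B|\leq r_0\}$ adds at most $be^s\leq\kappa/2$ to the expectation in \eqref{adm}. Thus $\theta$ is admissible at scale $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
There are three steps.

\step{Step 1: The upper bound in \eqref{main1}.} Put $N_0=0$, and let $N_k$ be the first $n>N_{k-1}$ with $|A_{N_{k-1}+1}\cdots A_n|\notin(1/e,e)$. Let $\hat A_k$ be the value of this modulus at $n=N_k$, and let
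\[
\hat B_k=\max_{N_{k-1}<n\leq N_k}\big|\Psi_{N_{k-1}+1}\circ\dots\circ\Psi_n(0)\big|,\qquad\hat\Pi_k=\hat A_1\cdots\hat A_k.
\]
The pairs $(\hat A_k,\hat B_k)$ are i.i.d., $\hat B_k$ has tail $\hat g$, and $R^*\leq\sum_{k\geq1}\hat\Pi_{k-1}\hat B_k$.

More generally, let $(\hat A_k,Z_k)$ be i.i.d., where $Z_k\geq0$ has tail $g$. We claim that
\begin{equation}\label{blocks}
\PP\Big[\sum_{k\geq1}\hat\Pi_{k-1}Z_k>eKx\Big]\leq C\,T_g(x).
\end{equation}
By Proposition \ref{summax} and Lemma \ref{compare}, the left side is at most $6\,\EE[1\wedge\sum_ku_k]$, where $u_k=g(ex/\hat\Pi_{k-1})$. For $N_{k-1}\leq n<N_k$ we have $|\Pi_n|\geq\hat\Pi_{k-1}/e$. Hence
\[
v_k:=1\wedge\kappa\sum_{N_{k-1}\leq n<N_k}g(x/|\Pi_n|)\geq u_k\big(1\wedge\kappa(N_k-N_{k-1})\big).
\]
By Corollary \ref{exit}, the mean of $v_k$ given the first $k-1$ blocks is at least $cu_k$. A second use of Lemma \ref{compare} proves \eqref{blocks}.

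Take $Z_k=\hat B_k$. Lemma \ref{upper} gives $T_{\hat g}(Cx)\leq CT(x)$, and so $\PP[R^*>Cx]\leq CT(x)$.

\step{Step 2: The lower bound in \eqref{main1}.} Mark each time $n\geq0$ independently with probability $\kappa/(1+\kappa)$. Let $n_1<n_2<\dots$ be the marked times. The gaps between them have the law of $G+1$. Given everything up to time $n_k$, the event
\[
\Big\{\max_{n_k<n\leq n_{k+1}}|Q_n-Q_{n_k}|>x\Big\}
\]
has probability $\tilde g(x/|\Pi_{n_k}|)$. Each of these events implies $R^*>x/2$. Apply Lemma \ref{compare} first to the marks, conditionally on the input and with $a=1+\kappa\leq3$, and then to these events. We obtain
\begin{equation}\label{marks}
T_{\tilde g}(x)\leq7\,\EE\Big[1\wedge\sum_{k\geq1}\tilde g(x/|\Pi_{n_k}|)\Big]\leq14\,\PP[R^*>x/2].
\end{equation}
By Lemma \ref{lower}, $T(x)\leq CT_{\tilde g}(x/C)$. This proves \eqref{main1}.

\step{Step 3: Centring.} Let $C\geq1$ be the constant in \eqref{main1}. Let $R_a^*$ denote the variable $R^*$ for the input recentred at $a$, so that $|R-a|\leq R_a^*$. For $|a|\leq x$,
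\[
\PP[|R|>(C+1)x]\leq\PP[R_a^*>Cx]\leq CT^a(x).
\]

Now let $a$ be a median of $R$. We use the argument of L\'evy's inequality, as in \cite{Gol}. Stop the recentred series when the modulus of its partial sum first exceeds $y$. The remainder is a multiple of an independent copy of $R-a$. With conditional probability at least $1/2$ it is zero or has the sign of that partial sum. Hence
\begin{equation}\label{levy}
\PP[R_a^*>y]\leq2\,\PP[|R-a|>y].
\end{equation}
If $|a|\leq x/(2C)$, this gives $T^a(x)\leq2C\,\PP[|R|>x/(2C)]$. If $|a|>x/(2C)$, then $\PP[|R|>x/(2C)]\geq1/2\geq T(x)/2$. This proves \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moments}]
We have $T(x)\leq\kappa\sum_n\EE[H(x/|\Pi_n|)]$. Integrating against $px^{p-1}\,\ud x$ and using \eqref{main1} gives $\|R^*\|_p\leq Cm_p(0)$.

For the converse let $Z_k$ be i.i.d.\ with tail $\tilde g$, independent of the input. Lemma \ref{lower} and Corollary \ref{exit} give
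\[
\int_0^\infty pr^{p-1}H(r)\,\ud r\leq C^p\,\EE[Z_1^p]
\]
and
\[
\kappa\sum_{n\geq0}\EE[|\Pi_n|^p]\leq\kappa\,\EE[\tau]\,e^p\sum_{k\geq0}\EE[\hat\Pi_k^p]\leq C^p\sum_{k\geq0}\EE[\hat\Pi_k^p].
\]
Since $p\geq1$, it follows that
\[
m_p(0)^p\leq C^p\,\EE\Big[\sum_{k\geq1}(\hat\Pi_{k-1}Z_k)^p\Big]\leq C^p\,\EE\Big[\Big(\sum_{k\geq1}\hat\Pi_{k-1}Z_k\Big)^p\Big].
\]
By \eqref{blocks} and \eqref{marks}, the last expectation is at most $C^p\|R^*\|_p^p$.

Finally, $\|R\|_p\leq|a|+\|R_a^*\|_p$ for every $a$. If $a$ is a median of $R$, then $|a|\leq2\|R\|_p$, and \eqref{levy} gives $\|R_a^*\|_p\leq6\|R\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
In (b) we have $Y=q=1$ and $\Gamma_g(x)=\sum_n\EE[g(x/|\Pi_n|)]$. By Lemmas \ref{lower} and \ref{ladder},
\[
T(x)\leq1\wedge\kappa\Gamma_H(x)\leq C\big(1\wedge\kappa\Gamma_{\tilde g}(x/C)\big)\leq C\,T_{\tilde g}(x/C).
\]
So (b) follows from \eqref{main1} and \eqref{marks}. For the other parts put
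\begin{gather*}
F(x)=\PP[|R|>x],\qquad F^*(x)=\PP[R^*>x],\\
m(x)=\PP[M>x],\qquad f(x)=\PP[M\vee Y>x].
\end{gather*}
Clearly $F\leq F^*$ and $m\leq f$.

\step{Step 1: Three inequalities.} For $0<\eps\leq1/2$ let $\eta(\eps)=F^*(1/(2\eps))$ and
\[
\omega(\eps)=\sup\big\{\PP[|aR+b|\leq\eps]:\ |a|\vee|b|\geq1\big\}.
\]
As $\eps\to0$ we have $\eta(\eps)\to0$. By compactness, $\omega(\eps)$ tends to the largest mass of an atom of $R$, which is less than $1$. For all $x>0$,
\begin{align}
F^*(2x)&\leq f(\eps x)+\eta(\eps)F^*(x),\label{iA}\\
F(\eps x)&\geq(1-\omega(\eps))\max\{F^*(x),f(2x)\},\label{iB}\\
m(\eps x)&\geq m(\eps)f(x).\label{iC}
\end{align}

For \eqref{iA}, stop when $|Q_n|$ first exceeds $x$. On $\{M\vee Y\leq\eps x\}$ we then have $|Q_n|\leq3x/2$ and $|\Pi_n|\leq\eps x$. So $R^*>2x$ requires the shifted copy of $R^*$ to exceed $1/(2\eps)$.

For \eqref{iB}, stop when $|Q_n|\vee|\Pi_n|$ first exceeds $x$. Then use $R=Q_n+\Pi_nR'$, where $R'$ is an independent copy of $R$, together with $M\leq2R^*$.

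For \eqref{iC}, stop when the current term or $|\Pi_n|$ first exceeds $x$ in modulus. In the second case it is enough that the shifted copy of $M$ exceeds $\eps$.

\step{Step 2: Part (a).} The probability $w$ that $|\Pi_n|\geq4$ for some $n$ is positive. The strong Markov property gives
\begin{equation}\label{doubling}
F^*(2x)\geq wF^*(x),\qquad m(2x)\geq w\,m(x).
\end{equation}
Fix $\eps$ with $\eta(\eps)\leq w/2$, $\omega(\eps)<1$ and $m(\eps)>0$. Then \eqref{iA}, \eqref{iC} and \eqref{doubling} yield
\[
F(2x)\leq F^*(2x)\leq2f(\eps x)\leq2m(\eps^2x)/m(\eps).
\]
Also $F(\eps x)\geq(1-\omega(\eps))m(2x)$ by \eqref{iB}. By \eqref{doubling}, a fixed dilation changes $m$ by a bounded factor. Hence $F\asymp m$. The second relation in (a) follows from Lemmas \ref{compare} and \ref{ladder} with $g(r)=\PP[|B|>r]$.

\step{Step 3: Part (c).} Now $M>0$ a.s., so $m(\eps)\to1$ as $\eps\to0$. Also $R$ has no atoms, by the following classical argument. If it had any, those of largest mass would form a finite set, which $\Psi$ a.s.\ maps onto itself. Since $\Pi_n\to0$, this set would be a single point and $R$ would be constant. Thus $\omega(\eps)\to0$.

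It follows from \eqref{iC} that $m\sim f$ if either function is slowly varying. It follows from \eqref{iB} that $F\sim F^*$ if either is slowly varying. So it remains to show that $F^*\sim f$ if one of these two is slowly varying. In both cases \eqref{iB} gives $\liminf F^*/f\geq1$.

If $F^*$ is slowly varying, then \eqref{iA} gives $\limsup F^*/f\leq1/(1-\eta(\eps))$. If $f$ is slowly varying, take $\eps$ with $\eta(\eps)<1/2$ and iterate \eqref{iA}:
\[
F^*(x)\leq\sum_{j\geq0}\eta(\eps)^jf(\eps2^{-j-1}x).
\]
By Potter's bound, $f(x/u)/(uf(x))$ is bounded for $u\geq1$ and large $x$. Dominated convergence gives the same bound on the upper limit. Letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
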